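\documentclass[11pt]{article}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hyperfootnotes=false]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PR}{\mathbb{P}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\CO}{\mathcal{C}_0}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Ball}{\mathcal{B}}
\newcommand{\Pol}{\mathcal{P}}
\newcommand{\w}{\mathbf{w}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\Conv}{\mathrm{Conv}}
\newcommand{\dist}{\mathrm{dist}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\title{A short proof of the sharp tail asymptotics for the farthest vertex of a typical Poisson-Voronoi cell}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\D$ be the distance from the nucleus of the typical Poisson-Voronoi cell in $\R^d$ to its farthest vertex. We give a short proof of the tail asymptotics for $\D$ due to Calka, D'Errico and Enriquez, including the explicit constant and the remainder term. After an inversion, $1/\D$ is the distance from the origin to the nearest facet of a Poisson polytope, and this yields an exact formula for the density of $\D$. A union bound over $2^d$ boxes then replaces the second moment estimate of the original proof, and the constant is obtained by averaging over sign changes. The argument applies equally to power-law intensities.
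\end{abstract}

{\renewcommand{\thefootnote}{}
\footnotetext{\textit{MSC2020 subject classifications.} Primary 60D05; Secondary 52A22, 60G55.}
\footnotetext{\textit{Key words and phrases.} Poisson-Voronoi tessellation, typical cell, polar body, random simplex.}}

\tableofcontents

\section{Introduction and main statements}

The Poisson-Voronoi tessellation is one of the basic models of stochastic geometry, yet few characteristics of its typical cell have a known distribution. A natural one is the largest distance $\D$ from the nucleus to a vertex, whose tail tells how often very long cells occur.

In the plane, Calka \cite{Calka} determined this tail up to a bounded factor by means of random arcs covering a circle. In general dimension, logarithmic asymptotics follow from the work of Hug and Schneider \cite{HS}. The sharp asymptotics were found by Calka, D'Errico and Enriquez \cite{CDE}. They combined them with a limit theorem from \cite{CC} to show that the associated extremal index is $1/(2d)$, as conjectured in \cite{CR}. Our purpose is to give a much shorter proof of their tail estimate.

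Let $\Phi$ be a Poisson point process of unit intensity in $\R^d$. We write $\Ball_r$ for the closed ball of radius $r$ centered at the origin, and $\kappa_d=\pi^{d/2}/\Gamma(\frac d2+1)$ for the volume of $\Ball_1$. The typical cell and the variable of interest are
\[
\CO=\{z\in\R^d:\|z\|\le\|z-x\|\text{ for all }x\in\Phi\},
\qquad
\D=\min\{r\ge0:\CO\subseteq\Ball_r\}.
\]

\begin{theorem}[{\cite[Theorem 1]{CDE}}]\label{thm:main}
As $t\to\infty$,
\[
\PR(\D\ge t)=C_d\,(d\kappa_d)^d\,t^{d(d-1)}e^{-\kappa_dt^d}+\mathcal O\big(t^{d(d-2)}e^{-\kappa_dt^d}\big),
\]
where
\[
C_d=\frac1{2^{d-1}\sqrt\pi\,(d-1)!}\,\frac{\Gamma(\frac d2)^d}{\Gamma(\frac{d+1}2)^{d-1}}.
\]
\end{theorem}

For $d=1$ this follows from $\PR(\D\ge t)=2e^{-2t}-e^{-4t}$, so we assume $d\ge2$ from now on.

The constant comes from a mean simplex volume in dimension $d-1$, which can be computed for any isotropic law. For $\w=(w_1,\dots,w_d)\in(\R^{d-1})^d$, let $T(\w)$ be the simplex $\Conv(w_1,\dots,w_d)$ and let $\Delta(\w)$ be its $(d-1)$-dimensional volume.

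\begin{theorem}\label{thm:simplex}
Let $\nu$ be a rotation invariant, absolutely continuous measure on $\R^{d-1}$ such that $M=\nu(\R^{d-1})$ and $m=\int|\langle w,e_1\rangle|\,\nu(dw)$ are finite. Then
\[
\int\Delta(\w)\,\ind_{0\in T(\w)}\,\nu^{d}(d\w)=d\,\kappa_{d-1}\,M\,(m/4)^{d-1}.
\]
\end{theorem}

The proof in \cite{CDE} counts the distant \emph{pointy} vertices of $\CO$, that is, the local maxima of the norm on $\CO$. Its main difficulty is to bound the mean number of pairs of such vertices. This takes a change of variables for two spheres with $k$ common points, for each $k<d$, followed by a case-by-case study of the resulting integrals. The constant is then found by induction on the dimension.

Here we count only the global maximum, so pairs never appear. We work with the polar polytope of $\CO$, where the farthest vertex becomes the nearest facet. The new observation is that a candidate facet is certainly the nearest one as soon as each of $2^d$ explicit boxes contains a Poisson point (Lemma \ref{lem:boxes}). This gives the asymptotics of the density of $\D$, and the tail follows by integration. No result of \cite{CDE} is used. Apart from elementary facts on Poisson processes and polarity, we need only the Mecke formula and the classical Blaschke-Petkantschin formula for hyperplanes.

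The other ingredients have a history. Inversion was applied to the planar cell by Calka and Schreiber \cite{CS}. Convex hulls of power-law Poisson processes are studied in \cite{KMTT}, and their duality with $\CO$ in \cite{KTZ}. Our upper bound is the polar form of the first moment bound of \cite{CDE}; B\"urgisser, Cucker and Lotz \cite{BCL} use a bound of the same kind for coverings of the sphere. Theorem \ref{thm:simplex} rests on Wendel's sign changes \cite{Wendel} and on the base-times-height evaluation of isotropic determinants, as in Miles \cite{Miles}. Reflections are combined with the decomposition of a simplex into cones by Edelsbrunner, Nikitenko and Reitzner \cite{ENR}, and also in the induction step of \cite{CDE}.

Section \ref{sec:tail} proves Theorem \ref{thm:main} with the constant in integral form. Section \ref{sec:constant} proves Theorem \ref{thm:simplex} and evaluates this integral. Section \ref{sec:alpha}, which is not needed for Theorem \ref{thm:main}, treats power-law intensities.

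\section{Proof of Theorem \ref{thm:main} up to the value of the constant}\label{sec:tail}

Throughout, $A$ denotes a positive constant that depends only on $d$ and may change from line to line.

\subsection{The nearest facet of the polar polytope}

Let $\Psi=\{2x/\|x\|^2:x\in\Phi\}$ and $\Pol=\Conv(\Psi)$. Then $\Psi$ is a Poisson point process with intensity measure
\[
\mu(dy)=2^d\|y\|^{-2d}\,dy,
\]
and its dilate $r\Psi$ has intensity measure $r^d\mu$. For a unit vector $u$, the inversion maps the open ball with center $ru$ and radius $r$ onto the half-space $\{\langle\cdot,u\rangle>1/r\}$. Hence
\begin{equation}\label{eq:halfspace}
\mu\big(\{y:\langle y,u\rangle>1/r\}\big)=\kappa_dr^d.
\end{equation}

We recall two standard formulas, valid for non-negative measurable $F$. The Mecke formula \cite[Theorem 4.4]{LP} for sums over $k$-tuples of distinct points reads
\begin{equation}\label{eq:mecke}
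\E\sum_{\y\in\Psi^k_{\ne}}F(\y,\Psi)=\int\E\,F(\y,\Psi\cup\{y_1,\dots,y_k\})\,\mu^k(d\y).
\end{equation}
The affine Blaschke-Petkantschin formula for hyperplanes \cite[Theorem 7.2.7]{SW} reads
\begin{equation}\label{eq:BP}
\int_{(\R^d)^d}F(\y)\,d\y=(d-1)!\int_{\Sp^{d-1}}\int_0^\infty\int_{(u^\perp)^d}F(hu+z_1,\dots,hu+z_d)\,\Delta(\z)\,d\z\,dh\,du,
\end{equation}
where $du$ is the surface measure, of total mass $d\kappa_d$.

\begin{lemma}\label{lem:polar}
Almost surely, exactly one $d$-point subset of $\Psi$ spans a hyperplane $\{\langle\cdot,u\rangle=1/r\}$, with $\|u\|=1$ and $r>0$, such that
\begin{center}
\textup{(i)} no $y\in\Psi$ satisfies $\langle y,u\rangle>1/r$, \qquad \textup{(ii)} $\Ball_{1/r}\subseteq\Pol$.
\end{center}
For this subset, $r=\D$.
\end{lemma}

\begin{proof}
Almost surely, $\Psi$ meets every open orthant and has finitely many points outside each neighborhood of $0$. So $\Pol$ is a polytope with $0$ in its interior. The cell $\CO=\{z:\langle z,y\rangle\le1\text{ for all }y\in\Psi\}$ is the polar body of $\Pol$, and therefore $\CO\subseteq\Ball_r$ if and only if $\Ball_{1/r}\subseteq\Pol$. Thus $1/\D$ is the least distance from $0$ to the hyperplane of a facet of $\Pol$. Conditions (i) and (ii) say precisely that the subset spans a facet hyperplane at this least distance.

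For uniqueness, we check that distinct $d$-point subsets almost surely span hyperplanes at distinct distances from $0$. Fix all points of the two subsets, in general position, except for one point $y$ that belongs to the first subset only. The other $d-1$ points of the first subset span a $(d-2)$-flat that misses $0$, and at most two hyperplanes through this flat lie at a prescribed distance from $0$. A tie thus confines $y$ to a null set, and we conclude by \eqref{eq:mecke}.
\end{proof}

We now rotate and dilate so that this hyperplane becomes $\R^{d-1}\times\{1\}$. Restricting the density of $\mu$ to it gives the measure
\begin{equation}\label{eq:nu}
\nu(dw)=2^d(1+\|w\|^2)^{-d}\,dw\qquad\text{on }\R^{d-1}.
\end{equation}
Let $\Psi_r$ be a Poisson point process on $\R^{d-1}\times(-\infty,1)$ with intensity measure $r^d\mu$, and set
\[
p_r(\w)=\PR\Big(\Ball_1\subseteq\Conv\big((T(\w)\times\{1\})\cup\Psi_r\big)\Big).
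\]

\begin{proposition}\label{prop:density}
The variable $\D$ has density $\kappa_d\,r^{d^2-1}e^{-\kappa_dr^d}I(r)$ on $(0,\infty)$, where
\[
I(r)=\int\Delta(\w)\,\ind_{0\in T(\w)}\,p_r(\w)\,\nu^d(d\w).
\]
\end{proposition}

\begin{proof}
By Lemma \ref{lem:polar}, $d!\,\ind_{\D\ge t}$ is the number of $\y\in\Psi^d_{\ne}$ that satisfy (i), (ii) and $r\ge t$. We compute its expectation by \eqref{eq:mecke} and \eqref{eq:BP}, substituting $h=1/r$ and $z_i=w_i/r$ and identifying $u^\perp$ with $\R^{d-1}$. The density of $\mu^d$ and the terms $\Delta(\z)$, $d\z$, $dh$ contribute the powers $r^{2d^2}$, $r^{-(d-1)}$, $r^{-d(d-1)}$, $r^{-2}$ respectively. So $\mu^d(d\y)$ becomes
\[
(d-1)!\,r^{d^2-1}\Delta(\w)\,\nu^d(d\w)\,dr\,du .
\]
For the process $\Psi\cup\{y_1,\dots,y_d\}$, condition (i) has probability $e^{-\kappa_dr^d}$ by \eqref{eq:halfspace}. The parts of $\Psi$ on the two sides of the hyperplane are independent. Rotating $u$ to the last basis vector and dilating by $r$, we see that (ii) has conditional probability $p_r(\w)$ given (i). Hence
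\[
\PR(\D\ge t)=\frac{(d-1)!\,d\kappa_d}{d!}\int_t^\infty r^{d^2-1}e^{-\kappa_dr^d}\int\Delta(\w)\,p_r(\w)\,\nu^d(d\w)\,dr .
\]
Finally, $p_r(\w)=0$ unless $0\in T(\w)$, because $\Ball_1$ contains the point $(0,1)$ and $\Psi_r$ lies strictly below height $1$.
\end{proof}

\subsection{A sufficient condition for a facet to be the nearest}

We show that $p_r$ can be replaced by $1$ at a cost of order $r^{-d}$. Put
\[
I=\int\Delta(\w)\,\ind_{0\in T(\w)}\,\nu^d(d\w),
\qquad
\rho(\w)=\min\big\{1,\dist(0,\partial T(\w))\big\}.
\]

\begin{proposition}\label{prop:error}
The integral $I$ is finite, and $0\le I-I(r)\le Ar^{-d}$ for every $r>0$.
\end{proposition}

This follows from two lemmas. The first shows that $p_r$ is close to $1$ unless $\rho$ is small, and the second that $\rho$ is seldom small.

\begin{lemma}\label{lem:boxes}
If $0\in T(\w)$, then $1-p_r(\w)\le2^d\exp(-c\,r^d\rho(\w))$, where $c=2^d(9d)^{-d}$.
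\end{lemma}

\begin{proof}
Write $\rho=\rho(\w)$. For $\sigma\in\{-1,1\}^{d-1}$, let $Q_\sigma$ be the unit cube $\{x\in\R^{d-1}:2\le\sigma_jx_j\le3\text{ for all }j\}$. Consider the $2^d$ boxes
\[
Q_\sigma^+=Q_\sigma\times(1-\rho,1),\qquad Q_\sigma^-=Q_\sigma\times(-2,-1).
\]
Each has volume at least $\rho$ and lies in $\{\|y\|^2\le9d\}$, where the density of $\mu$ is at least $c$. The probability that $\Psi_r$ misses one of them is therefore at most $2^de^{-cr^d\rho}$.

Suppose that $\Psi_r$ meets every box. To see that the convex hull of $(T(\w)\times\{1\})\cup\Psi_r$ contains $\Ball_1$, it suffices to find, for each unit vector $\xi=(v,a)\in\R^{d-1}\times\R$, a point $y$ of this set with $\langle\xi,y\rangle\ge1$. Choose $\sigma$ with $\sigma_jv_j\ge0$ for all $j$, so that $\langle v,x\rangle\ge2\|v\|$ for $x\in Q_\sigma$. Note also that $\|v\|+|a|\ge1$.
\begin{itemize}
\item If $a\le0$, take $y\in\Psi_r\cap Q_\sigma^-$. Then $\langle\xi,y\rangle\ge2\|v\|+|a|\ge1$.
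\item If $a>0$ and $\|v\|\ge\rho$, take $y\in\Psi_r\cap Q_\sigma^+$. Then $\langle\xi,y\rangle\ge2\|v\|+a-\rho\ge\|v\|+a\ge1$.
\item If $a>0$ and $\|v\|<\rho$, then $v\in T(\w)$. Taking $y=(v,1)$ gives $\langle\xi,y\rangle=\|v\|^2+a\ge\|v\|^2+a^2=1$.\qedhere
\end{itemize}
\end{proof}

\begin{lemma}\label{lem:slab}
For every $\varepsilon>0$, we have $\int\Delta(\w)\,\ind_{\rho(\w)\le\varepsilon}\,\nu^d(d\w)\le A\varepsilon$.
\end{lemma}

\begin{proof}
Up to sign, $(d-1)!\,\Delta(\w)$ is the determinant of the vectors $(w_i,1)$. By Hadamard's inequality, $\Delta(\w)\,\nu^d(d\w)\le\tilde\nu^d(d\w)$, where
\[
\tilde\nu(dw)=2^d(1+\|w\|^2)^{\frac12-d}\,dw.
\]
The measure $\tilde\nu$ is finite, which settles the case $\varepsilon\ge1$. Its density decreases with $\|w\|$ and is integrable over linear hyperplanes. So for every proper linear subspace $L$ of $\R^{d-1}$ and every $b>0$,
\begin{equation}\label{eq:slab}
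\tilde\nu\big(\{w:\dist(w,L)\le b\}\big)\le Ab .
\end{equation}

If $\rho(\w)\le\varepsilon<1$, some $q\in\partial T(\w)$ has $\|q\|\le\varepsilon$. For some $k$, the point $q$ is a convex combination of the $d-1$ vertices $w_j$, $j\ne k$, and one of them, say $w_i$, has weight at least $1/(d-1)$. Let $L$ be the linear span of the $d-2$ vectors $w_j$, $j\ne i,k$. Then
\[
\dist(w_i,L)\le(d-1)\,\dist(q,L)\le(d-1)\varepsilon .
\]
For each pair $(i,k)$, this condition defines a set of $\tilde\nu^d$-measure at most $A\varepsilon$, as we see by integrating first over $w_i$ and using \eqref{eq:slab}. Summing over the pairs proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:error}]
Lemma \ref{lem:slab} with $\varepsilon=1$ shows that $I<\infty$. With $\lambda=cr^d$, the two lemmas give
\[
0\le I-I(r)\le2^d\int\Delta\,e^{-\lambda\rho}\,d\nu^d
=2^d\int_0^\infty\lambda e^{-\lambda\varepsilon}\Big(\int\Delta\,\ind_{\rho\le\varepsilon}\,d\nu^d\Big)d\varepsilon\le\frac A\lambda.\qedhere
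\]
\end{proof}

\subsection{From the density to the tail}

By Propositions \ref{prop:density} and \ref{prop:error} and the substitution $s=r^d$,
\[
\PR(\D\ge t)=\frac{\kappa_d}d\int_{t^d}^\infty\big(I\,s^{d-1}+\mathcal O(s^{d-2})\big)\,e^{-\kappa_ds}\,ds .
\]
For an integer $k\ge0$, integration by parts gives $\kappa_d\int_\tau^\infty s^ke^{-\kappa_ds}ds=\tau^ke^{-\kappa_d\tau}(1+\mathcal O(1/\tau))$ as $\tau\to\infty$. Therefore
\begin{equation}\label{eq:tail}
\PR(\D\ge t)=\frac Id\,t^{d(d-1)}e^{-\kappa_dt^d}+\mathcal O\big(t^{d(d-2)}e^{-\kappa_dt^d}\big).
\end{equation}
It remains to show that $I/d=C_d(d\kappa_d)^d$.

\section{Simplices containing the origin: proof of Theorem \ref{thm:simplex} and value of the constant}\label{sec:constant}

\begin{proof}[Proof of Theorem \ref{thm:simplex}]
\textbf{Step 1. Removing the indicator.}
When $0\in T(\w)$, cutting the simplex into cones with apex $0$ shows that $\Delta(\w)$ equals
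\[
S(\w)=\frac1{(d-1)!}\sum_{k=1}^d|\det(w_j:j\ne k)| .
\]
Both $S$ and $\nu^d$ are invariant under the $2^d$ sign changes $(w_i)\mapsto(\sigma_iw_i)$. For almost every $\w$, there is a non-trivial linear relation $\sum a_iw_i=0$, unique up to a factor, and no $a_i$ vanishes. So exactly two sign changes produce a simplex containing $0$, namely $\sigma=\pm(\operatorname{sign}a_i)_i$. Averaging over $\sigma$, we get
\begin{equation}\label{eq:wendel}
\int\Delta\,\ind_{0\in T}\,d\nu^d=2^{1-d}\int S\,d\nu^d
=\frac{2^{1-d}\,d\,M}{(d-1)!}\int|\det(w_1,\dots,w_{d-1})|\,d\nu^{d-1}.
\end{equation}

\noindent\textbf{Step 2. The mean determinant.}
Let $m_j$ be the $\nu$-integral of the length of the orthogonal projection onto a $j$-dimensional linear subspace. By rotation invariance, it does not depend on the subspace. Integrating the identity $\int_{\Sp^{j-1}}|\langle x,v\rangle|\,dv=2\kappa_{j-1}\|x\|$, with $x$ the projection of $w$, gives $j\kappa_j\,m=2\kappa_{j-1}m_j$.

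Now $|\det(w_1,\dots,w_{d-1})|$ is the product over $i$ of the distances from $w_i$ to the span of $w_1,\dots,w_{i-1}$. Integrating over $w_{d-1},\dots,w_1$ in this order, we find
\[
\int|\det(w_1,\dots,w_{d-1})|\,d\nu^{d-1}=\prod_{j=1}^{d-1}m_j=\prod_{j=1}^{d-1}\frac{j\kappa_j\,m}{2\kappa_{j-1}}=(d-1)!\,\kappa_{d-1}\,(m/2)^{d-1}.
\]
Inserting this into \eqref{eq:wendel} proves the theorem.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{thm:main}]
We compute $M$ and $m$ for the measure \eqref{eq:nu}. Slicing the half-space $\R^{d-1}\times(1,\infty)$ horizontally, we get $\kappa_d=M\int_1^\infty h^{-d-1}dh$ from \eqref{eq:halfspace}. Thus
\[
M=\int_{\R^{d-1}}2^d(1+\|w\|^2)^{-d}\,dw=d\kappa_d,
\]
an identity that also holds, trivially, for $d=1$. Integrating out the first coordinate and then using this identity with $d-1$ in place of $d$, we obtain
\[
m=\frac{2}{d-1}\int_{\R^{d-2}}2^{d-1}(1+\|w'\|^2)^{-(d-1)}\,dw'=2\kappa_{d-1}.
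\]
The duplication formula for $\Gamma$ gives $d\kappa_d\kappa_{d-1}=2^d\pi^{d-1}/(d-1)!$. Hence, by Theorem \ref{thm:simplex},
\[
\frac Id=d\kappa_d\kappa_{d-1}\Big(\frac{\kappa_{d-1}}2\Big)^{d-1}=\frac{2\,(\pi\kappa_{d-1})^{d-1}}{(d-1)!}=C_d\,(d\kappa_d)^d,
\]
where the last equality uses $\Gamma(\frac d2)=2\pi^{d/2}/(d\kappa_d)$ and $\Gamma(\frac{d+1}2)=\pi^{(d-1)/2}/\kappa_{d-1}$. With \eqref{eq:tail}, this proves Theorem \ref{thm:main}.
\end{proof}

\section{Extension to power-law intensities}\label{sec:alpha}

Let $\alpha>-d$ and $\beta=d+\alpha$. Define $\D_\alpha$ in the same way as $\D$, from a Poisson point process with intensity measure $\|x\|^\alpha dx$. Let $K$ be the mass that this measure gives to a unit ball with $0$ on its boundary. The following result is \cite[Theorem 4]{CDE}, where a proof is sketched.

\begin{theorem}
As $t\to\infty$,
\[
\PR(\D_\alpha\ge t)=\frac2{(d-1)!}\left(\frac{2^{\beta-1}\pi^{d/2}\,\Gamma(\frac\beta2)}{\Gamma(\frac{d+\beta}2)}\right)^{d-1}t^{\beta(d-1)}e^{-Kt^\beta}+\mathcal O\big(t^{\beta(d-2)}e^{-Kt^\beta}\big).
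\]
\end{theorem}

\begin{proof}
We follow Section \ref{sec:tail}, with constants now depending on $\beta$ as well, and with
\[
\mu(dy)=2^\beta\|y\|^{-d-\beta}\,dy,\qquad\nu(dw)=2^\beta(1+\|w\|^2)^{-(d+\beta)/2}\,dw .
\]
The right-hand side of \eqref{eq:halfspace} becomes $Kr^\beta$, and $\Psi_r$ has intensity measure $r^\beta\mu$. Lemma \ref{lem:polar} is unchanged. In Proposition \ref{prop:density}, the density of $\mu^d$ contributes $r^{d(d+\beta)}$ instead of $r^{2d^2}$. Lemma \ref{lem:boxes} holds with $r^\beta$ in place of $r^d$ and $c=2^\beta(9d)^{-(d+\beta)/2}$. Lemma \ref{lem:slab} holds because $(1+\|w\|^2)^{-(d+\beta-1)/2}$ is integrable over $\R^{d-1}$ and over $\R^{d-2}$. So $\D_\alpha$ has density
\[
\kappa_d\,r^{d\beta-1}e^{-Kr^\beta}\big(I+\mathcal O(r^{-\beta})\big).
\]
The substitution $s=r^\beta$ gives the claimed expansion with leading coefficient $\kappa_dI/(\beta K)$.

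As in Section \ref{sec:constant}, slicing gives $M=\beta K$, and
\[
m=\frac{2^{\beta+1}}{d+\beta-2}\int_{\R^{d-2}}(1+\|w'\|^2)^{-(d+\beta-2)/2}\,dw'=\frac{2^\beta\pi^{(d-2)/2}\,\Gamma(\frac\beta2)}{\Gamma(\frac{d+\beta}2)} .
\]
By Theorem \ref{thm:simplex}, the leading coefficient is $d\kappa_d\kappa_{d-1}(m/4)^{d-1}=2(\pi m/2)^{d-1}/(d-1)!$, as stated.
\end{proof}

\end{document}
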